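\documentclass{amsart}

\usepackage{amsmath,amssymb,mathpazo}
\usepackage[all]{xy}

\newcommand{\g}{\mathfrak g}
\renewcommand{\S}{\mathbf S}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sm}{\wedge}
\newcommand{\spp}[1]{\S^0[#1]}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\stmod}{stmod}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\title{Unstable adjoint spheres and flag varieties of $p$-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
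Bauer and Castellana showed that the stable Pontryagin-Thom class of the flag variety of a $p$-compact group $G$ is equivariantly trivial, and asked whether its source, the dualizing spectrum of $G$, comes from an action of $G$ on a sphere. We construct such an action, on a sphere of the same dimension as $G$, for every $p$-compact group. The Pontryagin-Thom collapse onto the flag variety desuspends to this sphere, and the resulting class is equivariantly null-homotopic already as a map of spaces. In general, no further desuspension is possible. The proof does not use the classification of $p$-compact groups.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact, connected, nonabelian Lie group $G$ with Lie algebra $\g$ and a maximal torus $T$ of rank $r$. The orbit of a regular element of $\g$ is a copy of $G/T$ with equivariantly trivial normal bundle. Collapsing onto a tubular neighborhood gives maps of $G$-spaces
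\[
\g\cup\{\infty\} \xrightarrow{c} G/T_+\sm \S^r \xrightarrow{\epsilon} \S^r
\]
whose composite represents the framed bordism class of $G/T$. This class vanishes by a theorem of Pittie and Smith \cite{PS}.

Bauer and Castellana \cite[Thm.~1.1]{BC} proved an equivariant version of this theorem for $p$-compact groups. Their result is a stable one, because the role of $\g\cup\{\infty\}$ is played by a spectrum $S_G$. They asked whether $S_G$ is the suspension spectrum of a $G$-sphere. Building on the decomposition of the adjoint sphere of a Lie group in \cite{CK,Mit}, they attached to a connected $G$ a $G$-space $A_G$ having $S_G$ as a stable wedge summand \cite[Thm.~1.5]{BC}. But $A_G$ need not be a sphere, even in rank one.

Our main result answers their question and lifts their vanishing theorem from spectra to spaces.

\begin{thm}\label{main}
Let $G$ be a $\Z/p$-local, $p$-finite group of dimension $d$ and rank $r$, and let $C$ be the centralizer of a maximal torus $T$, so that $C=T$ if $G$ is connected. There are a pointed $G$-space $\S^\g$, homotopy equivalent to $L_p\S^d$, and a pointed $G$-map
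\[
c\colon \S^\g\to L_p(G/C_+\sm\S^r)
\]
with the following properties.
\begin{enumerate}
\item There is an equivalence of $G$-spectra $S_G\simeq\Sigma^\infty\S^\g$ under which $c$ becomes the stable Pontryagin-Thom map $\tau^G_C$.
\item If $d>r$, then $\epsilon c\colon\S^\g\to L_p\S^r$ is $G$-equivariantly null-homotopic as a map of spaces. For arbitrary $d$, it is so if and only if the Weyl group of $G$ has an element which acts on $\pi_1T$ as a reflection or, for odd $p$, with determinant different from $1$.
\end{enumerate}
\end{thm}

We explain the terms. A \emph{$\Z/p$-local, $p$-finite group} is a topological group $G$ with finitely many components whose identity component $G_0$ is a $p$-compact group \cite{DW}. Its dimension is the top degree of its mod-$p$ homology. The functor $L_p$ is localization with respect to mod-$p$ homology \cite{Bo}, and all spectra are implicitly $p$-completed. The homotopy theory of $G$-spaces is that of spaces over $BG$: equivariant maps which are nonequivariant equivalences are inverted. The same goes for $G$-spectra. The action on $\S^r$ is trivial. We write $\spp X=\Sigma^\infty X_+$, and $\epsilon$ for any map induced by $X\to *$.

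\begin{defn}[\cite{Kl}]
The \emph{dualizing spectrum} of $G$ is the left $G$-spectrum $S_G=\spp G^{hG^\op}$.
\end{defn}

Bauer \cite{Ba} proved that $S_G$ is a $p$-complete $d$-sphere. For a monomorphism $H<G$ there are equivalences
\begin{equation}\label{duality}
G_+\sm_HS_H\simeq\spp G^{hH^\op}\simeq D(\spp{G/H})\sm S_G,
\end{equation}
where $D$ is Spanier-Whitehead duality; see \cite[Cor.~24]{Ba} and \cite[Lemma~1.2 and Section~4]{BC}. Restriction of homotopy fixed points defines the \emph{stable Pontryagin-Thom map}
\[
\tau^G_H\colon S_G\to G_+\sm_HS_H.
\]
It is transitive in $H$, and corresponds to $D\epsilon\sm\id$ under \eqref{duality}. For $H=C$ we have $S_C\simeq\S^r$ with the trivial action. The theorem of Bauer and Castellana says that $[G/T]=\epsilon\tau^G_T$ vanishes if $d>r$. It reduces by transitivity to connected $G$, where it is the stabilization of Theorem~\ref{main}(2). For disconnected groups, one cannot replace $C$ by $T$ unstably, as finite groups show.

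For a Lie group, the adjoint sphere is the unreduced suspension of the unit sphere in $\g$. This does not carry over, so the dimension in Theorem~\ref{main} is the best possible in general.

\begin{prop}\label{sharp}
Let $m>2$ divide $p-1$ and let $G=L_p\S^{2m-1}$ be the Sullivan sphere. Then $S_G$ is not the suspension spectrum of the unreduced suspension of any $G$-space.
\end{prop}

The construction imitates the fact that $\g$ is obtained from the Lie algebra of $T$ by replacing each Weyl group orbit with an adjoint orbit. A $p$-adic Weyl group need not act on a real vector space of dimension $r$. In Section~\ref{spheres} we show that it nevertheless acts on a $p$-complete $r$-sphere with the expected fixed sets, as does every finite subgroup of $\GL_r(\Q_p)$. Stable spheres of $p$-adic representations were studied in \cite{Cl,BGHS}, and \cite{BGHS} compares them with real representation spheres by means of integral forms. Our method of attaching cells one orbit type at a time goes back to Swan \cite{Sw} and tom Dieck and Petrie \cite{tDP}; see \cite{HY} for its later development. In Section~\ref{adjoint} we pass from the Weyl group to $G$ and use Smith theory to recognize the result as a sphere. Section~\ref{flag} contains the null-homotopy.

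\section{The unstable sphere of a $p$-adic representation}\label{spheres}

\subsection{Tame complexes}

Homology and chains $C_*$ have coefficients in $\F_p$ and are reduced for pointed spaces. A \emph{$p$-equivalence} is a homology isomorphism. Let $\Gamma$ be a finite group. A complex of $\F_p\Gamma$-modules is \emph{perfect} if it is quasi-isomorphic to a bounded complex of finitely generated projectives. The derived category of complexes with finite total homology, modulo the perfect ones, is the stable module category $\stmod(\Gamma)$ \cite{Ri}. By Chouinard's theorem \cite{Ch}, such a complex is perfect if it is perfect over all elementary abelian $p$-subgroups.

A \emph{$\Gamma$-complex} is a pointed $\Gamma$-CW-complex; it is \emph{free} if the action is free away from the base point. Fixed sets and orbit spaces of $\Gamma$-complexes are taken in the strict sense.

\begin{lemma}\label{perfect}
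Let $Y$ be a free $\Gamma$-complex such that $C_*(Y)$ is perfect and $H_i(Y)=0$ for $i>n$. Then $H_*(Y/\Gamma)$ is finite and vanishes above degree $n$, and the transfer $H_n(Y/\Gamma)\to H_n(Y)^\Gamma$ is an isomorphism. Moreover, $H^i_\Gamma(Y;M)=0$ for $i>n$ and every finitely generated $\Z_p\Gamma$-module $M$.
\end{lemma}
\begin{proof}
Projective $\F_p\Gamma$-modules are injective, so $C_*(Y)$ is chain homotopy equivalent to a bounded complex of finitely generated projectives in degrees $\le n$. For a projective module, the norm identifies coinvariants with invariants. This gives all assertions, the last one for $\F_p\Gamma$-modules. It follows for the finite modules $M/p^k$ by filtering, and for $M$ by passing to the limit.
\end{proof}

For a $\Gamma$-complex $Y$ and $K\le\Gamma$, let $Y^{>K}$ be the union of the base point and the fixed sets of all subgroups properly containing $K$. Set $NK=N_\Gamma(K)$ and $WK=NK/K$. Then $Y_{(K)}=Y^K/Y^{>K}$ is a free $WK$-complex, and $Y$ has a finite filtration with quotients
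\begin{equation}\label{strata}
\Gamma_+\sm_{NK}Y_{(K)}.
\end{equation}
Call $Y$ \emph{tame} if each $C_*(Y_{(K)})$ is perfect over $WK$. In that case all fixed sets have finite homology, and $C_*(Y^{>1})\to C_*(Y)$ is an isomorphism in $\stmod(\Gamma)$.

Tameness is preserved by restriction to a subgroup $\Gamma'$. Indeed, the stratum belonging to $Q\le\Gamma'$ is filtered by wedges of the $Y_{(K)}$ with $K\cap\Gamma'=Q$. These summands are permuted by $N_{\Gamma'}(Q)/Q$, with stabilizers $N_{\Gamma'}(K)/Q\le WK$. Taking $\Gamma'=NK$, we also see that $Y^K$ is a tame $WK$-complex.

Now let $V$ be a faithful $r$-dimensional representation of $\Gamma$ over $\Q_p$, and set $n(K)=\dim V^K$. The \emph{closure} $\overline K$ of $K$ is the pointwise stabilizer of $V^K$, and $K$ is \emph{closed} if $K=\overline K$. For a representation or lattice $M$, let $\det M$ be the one-dimensional $\F_p$-representation given by the determinant mod $p$.

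\begin{defn}
A \emph{$V$-sphere} is a tame $\Gamma$-complex $\S^V$ with closed isotropy groups such that, for all $K\le\Gamma$,
\[
(\S^V)^K\simeq L_p\S^{n(K)}\quad\text{and}\quad H_{n(K)}\bigl((\S^V)^K\bigr)\cong\det V^K\text{ as $NK$-modules.}
\]
\end{defn}

Since $K$ and $\overline K$ have the same fixed set, it suffices to check this for closed $K$. The restriction of a $V$-sphere to a subgroup is again a $V$-sphere. If $K<K'$ are distinct closed subgroups, then $n(K')<n(K)$. By induction on $n(K)$, it follows that for closed $K$,
\begin{equation}\label{dimensions}
H_i\bigl((\S^V)^{>K}\bigr)=0\ \text{ for } i\ge n(K),\qquad H_i\bigl(\S^V_{(K)}\bigr)=0\ \text{ for } i>n(K).
\end{equation}

\begin{thm}\label{vsphere}
Every faithful representation $V$ of a finite group over $\Q_p$ has a $V$-sphere.
\end{thm}

\subsection{Comparison with real representations}

We write $\S^U$ for the one-point compactification of a real representation $U$.

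\begin{lemma}\label{hopf}
Let $P$ be a finite $p$-group, $U$ a real representation of $P$, and $Y$ a tame $P$-complex with $Y^Q\simeq L_p\S^{\dim U^Q}$ for all $1\ne Q\le P$. Then there is a strict $P$-map $(\S^U)^{>1}\to Y^{>1}$ which is a $p$-equivalence on the fixed sets of all these $Q$. If the hypothesis also holds for $Q=1$, the map extends to an equivariant $p$-equivalence $\S^U\to Y$.
\end{lemma}
\begin{proof}
Start with a $p$-equivalence on $P$-fixed points and descend through the conjugacy classes of subgroups $Q$. Let $m=\dim U^Q$. The cells of type $P/Q$ have dimension at most $m$, and $Y^Q$ is $(m-1)$-connected, so the map extends over them. Choose a subgroup $Q'/Q$ of order $p$ in $N_P(Q)/Q$. Our map is a $p$-equivalence on $Q'$-fixed points. By tameness, the map $\F_p[m]\to\F_p[m]$ which it induces on the chains of the $Q$-fixed points is therefore an isomorphism in $\stmod(Q'/Q)$. In particular it is nonzero.
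\end{proof}

\begin{lemma}\label{real}
Let $P$ be a finite $p$-group and $\Lambda$ a $\Z_pP$-lattice of rank $n$. There is a real representation $U$ with $\dim U^Q=\rk\Lambda^Q$ for all $Q\le P$, and a map of $P$-spectra $\spp{K(\Lambda,1)}\to\Sigma^\infty\S^U$ which is an isomorphism on $H_n$.
\end{lemma}
\begin{proof}
The transfer of a finite covering of tori preserves fundamental classes. We are therefore free to change the lattice inside $\Lambda\otimes\Q$. We show that for some choice there is even a $P$-map $K(\Lambda,1)_+\to L_p\S^U$ which is an isomorphism on $H_n$.

This assertion is inherited by inflations, direct sums and induced representations; in the last two cases, take smash products. So assume that $\Lambda\otimes\Q$ is faithful, irreducible and not induced. By Clifford theory, all normal abelian subgroups of $P$ are cyclic. Hence $P$ is cyclic, or $p=2$ and $P$ is dihedral, semidihedral or generalized quaternion \cite[Thm.~5.4.10]{Go}.

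In the first three cases, the only faithful irreducible representation is a field $\Q_p(\zeta)$, with $\zeta$ a root of unity of $p$-power order. The group acts by multiplication with powers of $\zeta$ and, if it is not cyclic, by a Galois involution. This representation has the integral form $\Lambda_0=\Z[\zeta]$. Let $U=\Lambda_0\otimes\R$, and localize the collapse $(U/\Lambda_0)_+\to\S^U$ onto a small invariant ball around $0$.

In the quaternion case, the central involution $z$ acts as $-1$, so $\Lambda^Q=0$ for $Q\neq1$. Restriction to a quaternion subgroup of order $8$ makes $\Lambda\otimes\Q$ a module over the division algebra $(-1,-1)_{\Q_2}$. Thus $4\mid n$, and we let $U$ be the sum of $n/4$ copies of the standard representation on the real quaternions.

Set $T=K(\Lambda,1)$. The space $F=T^{h\langle z\rangle}$ is equivalent to the finite $P$-set $H^1(\langle z\rangle;\Lambda)=\Lambda/2$. As a $\langle z\rangle$-map, $F\to T$ is the localization of the inclusion of the fixed set of $-1$ in $\R^n/\Z^n$. Hence $C_*(T,F)$ is perfect over $\langle z\rangle$, and over $P$ by Chouinard's theorem. Send $0\in F$ to $0\in\S^U$ and the other points of $F$ to $\infty$. By Lemma~\ref{perfect}, there is no obstruction to extending this to a $P$-map $T\to L_2\S^U$.

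To compute its degree, compare it with the $\langle z\rangle$-equivariant collapse map of $\R^n/\Z^n$, which has degree one and the same restriction to $F$. The two pullbacks of the equivariant Thom class differ by a class coming from $H^n_{\langle z\rangle}(T,F)$. Every class in this top degree is a transfer, so the difference restricts to an element of $(1+z)H^n(T)=0$. The degree is therefore odd.
\end{proof}

The next result is what allows us to attach the top cells of a $V$-sphere. Its reduction to a Sylow normalizer is a standard argument for endotrivial modules; compare \cite{CMN}.

\begin{prop}\label{stablemodule}
Let $M$ be a $\Z_p$-lattice of rank $n$, let $\Delta<\GL(M)$ be finite, and let $Y$ be a tame $\Delta$-complex. Suppose that for each nontrivial $p$-subgroup $Q$, we have $Y^Q\simeq L_p\S^{\rk M^Q}$, with $N_\Delta(Q)$ acting on homology through $\det M^Q$. Then $C_*(Y)\cong(\det M)[n]$ in $\stmod(\Delta)$.
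\end{prop}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup, which we may assume nontrivial, and let $\Delta'=N_\Delta(P)$. Represent $C_*(Y)[-n]\otimes(\det M)^{-1}$ by a module $J$ without projective summands. Choose $U$ for $P$ as in Lemma~\ref{real}. By Lemma~\ref{hopf} and Mayer-Vietoris, the $P$-singular sets of $\S^U$ and $Y$ are equivariantly $p$-equivalent. Thus $C_*(Y)\cong C_*(\S^U)\cong\F_p[n]$ in $\stmod(P)$, that is,
\[
J|_P\cong\F_p\oplus\text{free}.
\]
It follows that $J$ is indecomposable, and that $J|_{\Delta'}$ has exactly one nonprojective indecomposable summand $\psi$. Being a summand of the module induced from $J|_P$, this $\psi$ is a summand of $\F_p[\Delta'/P]$. So $P$ acts trivially on $\psi$, and $\psi$ is one-dimensional. Likewise, $J$ is a summand of the module induced from $\psi$.

It suffices to show that $\psi$ is trivial. For then $J$ is a summand of $\F_p[\Delta/\Delta']=\F_p\oplus J'$. As $P$ has only one fixed point in $\Delta/\Delta'$, the module $J'|_P$ has no trivial summand, and so $J=\F_p$.

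For $p=2$, every character is trivial. Let $p$ be odd, and let $E$ be the subgroup of central elements of $P$ of order dividing $p$. It is normal in $\Delta'$. Set $M'=M/M^E$ and $m=\rk M'>0$. All $\Q_p$-representations of $E$ are defined over $\Q$, so $M'=M_0\otimes\Z_p$ for a $\Z E$-lattice $M_0$ with $M_0^E=0$. The Euler class $e\in H^m(E)$ of $M_0\otimes\R$ is a product of nonzero first Chern classes, hence nonzero.

The inclusion $Y^E\to Y$ defines a morphism
\[
(\det M^E)[n-m]\to(\psi\otimes\det M)[n]
\]
in $\stmod(\Delta')$, that is, a class in $H^m(\Delta';\psi\otimes\det M')$. Apply Lemma~\ref{hopf} to $E$ and the representation $\R^{n-m}\oplus(M_0\otimes\R)$. It shows that this class restricts on $E$ to a nonzero multiple of $e$. Hence $e$ spans a trivial $\Delta'$-submodule of $H^m(E)\otimes\psi\otimes\det M'$. We will be done if each $g\in\Delta'$ acts on $e\in H^m(E)$ by a sign which is congruent to $\det(g|M')$.

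The linear equations $g_0x=(gxg^{-1})g_0$, for $x\in E$, have the solution $g$ among the endomorphisms of $M'$. They are defined over $\Z$, so they have a solution $g_0\colon M_0\to M_0$ with $g_0\equiv g\pmod p$. It identifies $M_0\otimes\R$ with its conjugate under $g$. Thus $g$ acts on $e$ by the sign of $\det g_0$. The cokernel of $g_0$ is an $E$-module of order $|\det g_0|$, which is prime to $p$. It is annihilated by the norm of $E$, so its only fixed point is $0$. Counting orbits gives $|\det g_0|\equiv1\pmod p$. Therefore the sign of $\det g_0$ is congruent to $\det g_0$, and hence to $\det(g|M')$.
\end{proof}

\subsection{Construction and properties of $V$-spheres}

\begin{proof}[Proof of Thm.~\ref{vsphere}]
Starting from a point, we attach cells of type $\Gamma/K$ for one conjugacy class of closed subgroups $K$ at a time, in order of increasing $n=n(K)$. This leaves the fixed sets of the earlier subgroups unchanged.

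Let $Z$ be the $K$-fixed set of the tame complex built so far. The group $\Delta=WK$ acts faithfully on $V^K$; choose an invariant lattice $M$. As in \eqref{dimensions}, the homology of $Z$ lies in degrees below $n$. The fixed sets of nontrivial subgroups of $\Delta$ have already been constructed, so Prop.~\ref{stablemodule} applies to $Z$. We have to attach free $\Delta$-cells to $Z$, with perfect relative chain complex, so as to obtain $L_p\S^n$ with homology $\det M$.

Any $\Delta$-map $Z\to Z'$ factors as an attachment of free cells followed by a $\Delta$-map which is a nonequivariant weak equivalence. In particular, we may replace $Z$ by $L_pZ$ at any time, the relative chains being acyclic.

If $n=0$, then $K=\Gamma$ and we take $\S^0$. If $n=1$ and $p\nmid|\Delta|$, we use the constant map $Z\to K(M,1)$. The only other case with $n=1$ is $p=2$, $\Delta=\{\pm1\}$ and $Z=\S^0$. There we include $Z$ as the fixed set of the compactified sign representation, and localize.

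Let $n\ge2$. If $H_j(Z)=0$ for $j<i$, then $H_i(Z)$ is spanned by Hurewicz images from $\pi_i(L_pZ)$. This is clear for $i\le1$. For $i\ge2$, the space $L_pZ$ is simply connected and $p$-complete \cite[VII.3.2]{BK}, and hence $(i-1)$-connected. By localizing and attaching finitely many free cells of dimensions at most $n-1$, we can thus arrange that the only homology group of $Z$ is a finite module $A$ in degree $n-1$.

This has not changed the class of $C_*(Z)$ in $\stmod(\Delta)$, so $A\cong(\det M)[1]$ there. In other words, $A$ is the sum of a projective module and the cokernel of the injective hull of $\det M$. We obtain an exact sequence
\[
0\to\det M\to\Pi\to A\to0
\]
with $\Pi$ finitely generated projective. Choose a countably generated free module $\Phi$ such that $\Pi\oplus\Phi$ is free. Wedge on copies of $\Delta_+\sm\S^{n-1}$ to make the homology $A\oplus\Phi$, localize, and attach free $n$-cells realizing $\Pi\oplus\Phi\to A\oplus\Phi$. The relative chains of this step are quasi-isomorphic to $\Pi[n]$, and the resulting space has homology $(\det M)[n]$. Its localization is the required sphere.
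\end{proof}

In the next two statements, $\S^V$ is any $V$-sphere and $\Lambda\subset V$ is an invariant lattice. Equivariant maps are again understood as maps over $B\Gamma$.

\begin{lemma}\label{logarithm}
There is a map of $\Gamma$-spectra $\spp{K(\Lambda,1)}\to\Sigma^\infty\S^V$ which is an isomorphism on $H_r$.
\end{lemma}
\begin{proof}
Lemmas~\ref{real} and~\ref{hopf} provide such a map over a Sylow $p$-subgroup $P$. Both top homology groups are isomorphic to $\det V$, so transferring the map to $\Gamma$ multiplies its effect on $H_r$ by the unit $[\Gamma:P]$.
\end{proof}

\begin{lemma}\label{collapse}
There is a pointed $\Gamma$-map $c_0\colon\S^V_{(1)}\to L_p(\Gamma_+\sm\S^r)$ such that the composite
\[
\S^V\to\S^V_{(1)}\xrightarrow{c_0}L_p(\Gamma_+\sm\S^r)\to L_p\S^r
\]
with the projection onto the summand of $1\in\Gamma$ is an equivalence.
\end{lemma}
\begin{proof}
We may assume $\Gamma\ne1$. Suppose first that $r\ge2$. By \eqref{dimensions} and obstruction theory, an equivalence $\S^V\to L_p\S^r$ is null on $(\S^V)^{>1}$, so it factors through $\S^V_{(1)}$. The adjoint is a $\Gamma$-map $\S^V_{(1)}\to\prod_\Gamma L_p\S^r$. The map $L_p(\Gamma_+\sm\S^r)\to\prod_\Gamma L_p\S^r$ is $(2r-1)$-connected, and the homotopy groups of its fiber are finitely generated over $\Z_p$. The obstructions to lifting lie in degrees at least $2r$, and vanish by Lemma~\ref{perfect}.

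Now let $r=1$. If $p=2$, then $\Gamma=\{\pm1\}$, and Lemma~\ref{hopf} reduces the claim to the real sign representation, where it is clear. If $p$ is odd, then $\Gamma$ is cyclic of order dividing $p-1$, and $\S^V\simeq K(\Lambda,1)$ as a pointed $\Gamma$-space. Since $H^1(\Gamma;\Lambda)=0$, this equivalence is equivariantly null on $(\S^V)^{>1}\simeq\S^0$, and factors through $\S^V_{(1)}$.

Let $Y=\Gamma_+\sm\S^1$. Choose equivariant self-maps $e,e'$ of $Y$ inducing complementary idempotents on $H_1(Y)=\F_p\Gamma$, the first with image $\det V$. Let $eY$ and $e'Y$ be their telescopes. Pinching gives an equivariant $p$-equivalence $Y\to eY\vee e'Y$, and hence a $\Gamma$-map
\[
K(\Lambda,1)\simeq L_p(eY)\to L_p(eY\vee e'Y)\simeq L_pY.
\]
Its image in homology is the line $\det V\subset\F_p\Gamma$, which projects isomorphically onto the coefficient of $1$.
\end{proof}

\section{The adjoint sphere}\label{adjoint}

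Let $G$ be a $\Z/p$-local, $p$-finite group of dimension $d$ with maximal torus $i\colon BT\to BG$. Set $\Lambda=\pi_2BT$ and $V=\Lambda\otimes\Q$. Let $\Gamma=\Gamma_G$ be the image of the Weyl group in $\GL(\Lambda)$; it consists of the $\gamma$ with $i\circ B\gamma\simeq i$. We need the following results of Dwyer and Wilkerson.

\begin{enumerate}
\item[(a)] For a torus $A$, the map $i$ induces a bijection $\Hom(\pi_2BA,\Lambda)/\Gamma\to[BA,BG]$. For connected $G$ this follows from \cite[8.11, 9.7]{DW}; in general, divide by $\pi_0G$.
\item[(b)] Let $G$ be connected. Then $\Gamma$ is the Weyl group, it is generated by reflections, and $d-r$ is twice the number of reflections. A monomorphism $H\to G$ has $\dim G/H=d-\dim H$, and is an equivalence if $\dim H=d$. The centralizer of a subtorus $A<T$ is connected, with maximal torus $T$ and Weyl group the pointwise stabilizer of $A$. See \cite{DW} and \cite[7.6, 7.8]{DWc}.
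\item[(c)] Let $G$ be connected. Every homomorphism $\Z/p\to G$ is conjugate into $T$, and its centralizer is a $p$-compact subgroup \cite{DW}. The quotient $G/Z(G)$ has trivial center, and its Weyl group is $\Gamma$, acting rationally on $V/V^\Gamma$ \cite{DWc}.
\item[(d)] Let $G$ be connected, and let $N_p$ be the $p$-normalizer of $T$. Then $\chi(G/N_p)$ is prime to $p$. There are finite $p$-subgroups $P_1<P_2<\cdots$ of $N_p$ such that $B(\bigcup P_j)\to BN_p$ has $\F_p$-acyclic fiber \cite{DW}.
\item[(e)] Let $F$ be a $\Z/p$-space with finite homology such that $F$ and $F^{h\Z/p}$ are $p$-complete. Then the pair $(F_{h\Z/p},B\Z/p\times F^{h\Z/p})$ has finite homology. See \cite{DWs} and \cite[Section~4]{DW}.
\end{enumerate}

\subsection{From $\Gamma$-complexes to $G$-spaces}

For $K\le\Gamma$, set $BT_K=K(\Lambda^K,2)$ and let $G_K$ be the centralizer of $T_K$. Thus $BG_K$ is the component of $\Map(BT_K,BG)$ containing the restriction of $i$. It maps to $BG$ by evaluation, with fiber
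\[
G/G_K=\Map_*(BT_K,BG)_{[i]},
\]
the space of pointed maps freely homotopic to that restriction. Since $\Lambda^K=\Map_\Gamma(\Gamma/K,\Lambda)$, the assignment $\Gamma/K\mapsto G/G_K$ is a functor from the orbit category of $\Gamma$ to $G$-spaces.

\begin{defn}
For a $\Gamma$-complex $Y$, let $G\star Y$ be the pointed $G$-space given by the homotopy coend
\[
G\star Y=\int^{\Gamma/K}(G/G_K)_+\sm Y^K.
\]
The \emph{adjoint sphere} is $\S^\g=L_p(G\star\S^V)$, where $\S^V$ is a $V$-sphere.
\end{defn}

The functor $G\star-$ preserves homotopy colimits. It sends $(\Gamma/K)_+$ to $(G/G_K)_+$, and the stratum \eqref{strata} to
\begin{equation}\label{gstrata}
\bigl((G/G_K)_+\sm Y_{(K)}\bigr)_{hWK}.
\end{equation}
For $K=1$ we have $G_K=C$, and $(BC)_{h\Gamma}=BN$, where $N<G$ is the normalizer of $T$. Letting $N$ act on $Y$ through $N/C=\Gamma$, we get a natural map
\begin{equation}\label{fromN}
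G_+\sm_NY=(G/C_+\sm Y)_{h\Gamma}\to G\star Y,
\end{equation}
which is an equivalence if $Y$ is free. We define $c$ to be the localization of
\[
G\star\S^V\to G\star\S^V_{(1)}\simeq G_+\sm_N\S^V_{(1)}\xrightarrow{c_0}G_+\sm_NL_p(\Gamma_+\sm\S^r).
\]
The last space is $p$-equivalent to $G/C_+\sm\S^r$, so $c$ has the required target.

\begin{prop}\label{splitting}
There is a map of $G$-spectra $f\colon S_G\to\Sigma^\infty\S^\g$, factoring through \eqref{fromN}, with $cf\simeq\tau^G_C$. It has a $T$-equivariant retraction.
\end{prop}
\begin{proof}
The canonical map $S_N\to\spp N$ is equivariant for the conjugation action, and so is the projection $\spp N\to\spp T$ onto the identity component. Nonequivariantly, their composite is the fundamental class $S_T\to\spp T$. The space of pointed self-equivalences of $T=K(\Lambda,1)$ is homotopy discrete, so $N$ acts on $T$ through $\Gamma$. Composing with the map of Lemma~\ref{logarithm}, we get an equivalence of $N$-spectra $S_N\simeq\Sigma^\infty\S^V$. Define $f$ as
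\[
S_G\xrightarrow{\tau^G_N}G_+\sm_NS_N\simeq\Sigma^\infty G_+\sm_N\S^V\to\Sigma^\infty G\star\S^V.
\]

Since $C$ has finite index in $N$, induction and coinduction agree. Hence the two stable $N$-maps
\[
\tau^N_C\colon S_N\to N_+\sm_CS_C\quad\text{and}\quad S_N\simeq\S^V\to\S^V_{(1)}\xrightarrow{c_0}N_+\sm_C\S^r
\]
are determined by their projections $S_N\to S_C$ and $S_N\to\S^r$ to the identity coset. Both projections are $C$-equivalences, the second by Lemma~\ref{collapse}. We use them to identify $S_C$ with $\S^r$. The two maps then agree, and $cf\simeq\tau_C^G$ by transitivity.

By \eqref{duality}, restriction to the $T$-fixed point $1\cdot C\in G/C$ is a $T$-equivariant retraction of $\tau^G_C$. Composing it with $c$ gives one of $f$.
\end{proof}

We will show that the cofiber of $f$ is free over the adjoint form of $G$, and that its homology lies in too narrow a range of degrees for a nonzero free spectrum.

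\begin{lemma}\label{range}
Let $G$ be connected and not a torus, and let $z=\dim V^\Gamma$. Then $H_*(G\star\S^V)$ is finite and concentrated in degrees $z<*\le d$.
\end{lemma}
\begin{proof}
The homology of $G/G_K$ lies in degrees at most $d-r$. By \eqref{dimensions}, $C_*(\S^V_{(K)})$ is equivalent to a finite projective complex in degrees at most $r$. So \eqref{gstrata} gives finiteness and the upper bound.

All fixed sets of $\S^V$ are $(z-1)$-connected, and all $G/G_K$ are connected. Hence the coend is $(z-1)$-connected, and its $H_z$ is the colimit of the groups $H_z((\S^V)^K)$ over the orbit category. This colimit is a quotient of $H_z(\S^V)$, which vanishes because $z<r$.
\end{proof}

\begin{lemma}\label{free}
Let $G$ be a connected $p$-compact group and $R$ a bounded below $G$-spectrum with finite, nonzero homology. Suppose that $C_*(R)$ is perfect over $\Z/p$ for every monomorphism $\Z/p\to G$. Then the highest and lowest degrees of $H_*(R)$ differ by at least $\dim G$.
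\end{lemma}
\begin{proof}
Let $E<G$ be an elementary abelian $p$-subgroup. The support variety of $C_*(R)$ over $E$ is defined by the annihilator of $H^*(R_{hE})$ in the polynomial part of $H^*(BE)$. By the Cartan formula, this ideal is closed under the Steenrod powers. By a theorem of Serre \cite{Se}, the variety is thus a union of linear subspaces defined over $\F_p$. Support varieties are compatible with restriction to subgroups \cite{AS}, so by hypothesis it contains no line defined over $\F_p$. Hence it is zero, and $C_*(R)$ is perfect over $E$.

By Chouinard's theorem, $C_*(R)$ is perfect over each of the groups $P_j$ in (d). So $H_*(R_{hP_j})$ vanishes above the top degree of $H_*(R)$. Passing to the colimit, the same holds for $H_*(R_{hN_p})$. The transfer \cite{Dw} is a $G$-map $\S^0\to\spp{G/N_p}$ whose composite with $\epsilon$ has degree $\chi(G/N_p)$, a unit. Smashing with $R$ shows that $R_{hG}$ is a retract of $R_{hN_p}$.

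Thus $H_*(R_{hG})$ has a highest degree $b$. Its lowest degree $a\le b$ is that of $H_*(R)$. In the Serre spectral sequence $H_*(R_{hG})\otimes H_*(G)\Rightarrow H_*(R)$, the corner $H_b(R_{hG})\otimes H_{\dim G}(G)$ survives, so $H_{b+\dim G}(R)\neq0$.
\end{proof}

\subsection{Change of groups}

If $H<G$ contains $T$, then $\Gamma_H\le\Gamma$. The maps $H/H_K\to G/G_K$, for $K\le\Gamma_H$, induce a natural $H$-map $H\star Y\to G\star Y$, where on the left $Y$ is restricted to $\Gamma_H$.

\begin{lemma}\label{change}
Let $Y$ be a tame $\Gamma$-complex with closed isotropy groups.
\begin{enumerate}
\item The map $G_0\star Y\to G\star Y$ is an equivalence.
\item Let $G$ be connected, let $\nu\colon\Z/p\to T$ be a homomorphism, and let $H=C_G(\nu)_0$. Then $C_*(G\star Y,H\star Y)$ is perfect over $\Z/p$, acting through $\nu$.
\item Let $G$ be connected and $\overline G=G/Z(G)$. Then $G\star Y\simeq\overline G\star Y$ as spaces.
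\end{enumerate}
\end{lemma}
\begin{proof}
Let $H<G$ be any connected subgroup containing $T$, and let $K\le\Gamma$ be closed. We claim that
\begin{equation}\label{lifts}
H\star(\Gamma/K)_+\simeq\bigl(\Map_*(BT_K,BH)_{[i]}\bigr)_+
\end{equation}
over $(G/G_K)_+$, where $[i]$ selects the maps which become freely homotopic to $i$ in $BG$. Apart from the base point, the left side is the disjoint union of the spaces $H/H_{K'}$, where $K'=\Gamma_H\cap\gamma K\gamma^{-1}$ and $\gamma$ runs through $\Gamma_H\backslash\Gamma/K$. Since $K$ is closed, (a) shows that the right side is the disjoint union of the spaces $H/C_H(\gamma T_K)$, over the same index set. The inclusion $\gamma T_K<T_{K'}$ gives a monomorphism $H_{K'}\to C_H(\gamma T_K)$. By (b), both groups are connected with Weyl group $K'$, so this is an equivalence. The claim follows.

For $H=G_0$, the right side of \eqref{lifts} is $(G/G_K)_+$, because $BT_K$ is simply connected and $BG_0$ is the universal cover of $BG$. Induction over the cells of $Y$ proves (1).

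For (2), let $F=G/G_K$. The space $F^{h\Z/p}$ is the fiber of
\[
\Map(B\Z/p,BG_K)\to\Map(B\Z/p,BG)
\]
over $\nu$. Interchanging $B\Z/p$ and $BT_K$, we find
\[
F^{h\Z/p}\simeq\Map_*(BT_K,BC_G(\nu))_{[i]}\simeq\Map_*(BT_K,BH)_{[i]}.
\]
Translation by the group $B\Z/p$ on these mapping spaces trivializes the action of the central subgroup $\Z/p$ of $H$. So by \eqref{lifts}, the map $H\star(\Gamma/K)_+\to F_+$ induces the canonical map $B\Z/p\times F^{h\Z/p}\to F_{h\Z/p}$ on homotopy orbits. Both $F$ and $F^{h\Z/p}$ are finite unions of homogeneous spaces of connected $p$-compact groups. They are therefore $p$-complete with finite homology. By (e), the complex $M_K=C_*(F,F^{h\Z/p})$ has homotopy orbits with finite homology, which means that it is perfect over $\Z/p$.

The stratum \eqref{strata} of $Y$ contributes the derived tensor product of $M_K$ and $C_*(Y_{(K)})$ over $\F_pWK$ to the relative chains. By tameness, this lies in the thick subcategory generated by $M_K$. This proves (2).

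For (3), consider the maps
\[
BG_K\to\Map(BT_K,B\overline G)_{i}\leftarrow B\overline G_K,
\]
which are natural in $\Gamma/K$. The second is an equivalence, since $T_K\to\overline T_K$ is an epimorphism of tori and precomposing with such a map does not change centralizers \cite[Section~7]{DW}. As $BG\to B\overline G$ is a principal fibration with fiber $BZ(G)$, the fiber of the first map is a union of components of $\Map(BT_K,BZ(G))$. Each of these evaluates to $BZ(G)$ by an equivalence. There is only one, since $BG_K$ is connected and $B\overline G_K$ is simply connected. Hence $BG_K$ is the homotopy pullback of $B\overline G_K$ to $BG$, and $G/G_K\simeq\overline G/\overline G_K$ naturally.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(1)]
By Prop.~\ref{splitting}, it suffices to show that $X=G\star\S^V$ has the homology of $\S^d$. Then $f$ is an equivalence and $L_pX\simeq L_p\S^d$. We prove this for all $G$ and all $V$-spheres by induction on $d$.

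The assertion concerns only the underlying space of $X$, so by Lemma~\ref{change}(1) we may assume that $G$ is connected. If $G$ is a torus, then $X\simeq\S^V$ and we are done. Otherwise let $z=\dim V^\Gamma$. The group $\overline G\times L_p(\S^1)^z$ has the same dimension, the same representation $V$ and the same quotient by the center as $G$. By Lemma~\ref{change}(3), we may thus assume that
\[
G=\overline G\times L_p(\S^1)^z.
\]

Let $R$ be the cofiber of $f$, and let $\nu\colon\Z/p\to\overline G$ be a monomorphism. By (c), we may assume that $\nu$ factors through $T$. Prop.~\ref{splitting} then gives
\[
C_*(X)\simeq\F_p[d]\oplus C_*(R)
\]
over $\Z/p$. Since $\nu$ is not central, $H=C_G(\nu)_0$ has dimension less than $d$. By induction, $H\star\S^V$ is a homology sphere. So by Lemma~\ref{change}(2), $C_*(X)$ is isomorphic in $\stmod(\Z/p)$ to a shift of $\F_p$, which is indecomposable. It follows that $C_*(R)$ is perfect over $\Z/p$.

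If $H_*(R)$ were nonzero, Lemma~\ref{free} would show that its highest and lowest degrees differ by at least $\dim\overline G=d-z$. But $H_*(R)$ is a summand of $H_*(X)$, which lies in degrees $z+1,\dots,d$ by Lemma~\ref{range}. Hence $H_*(R)=0$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{sharp}]
Here $H^*(BT)=\F_p[x]$ and $H^*(BG)=\F_p[x^m]$, with $|x|=2$. Let $u\in H^{2m-1}((S_G)_{hG})$ be the Thom class. The equivalence $f$ exhibits $S_G$ as a retract of $\Sigma^\infty G_+\sm_N\S^V$. As $|\Gamma|=m$ is prime to $p$, we get injections of modules over the Steenrod algebra
\[
H^*((S_G)_{hG})\to H^*((\S^V)_{hN})\to H^*(\Sigma BT_+).
\]
They send $u$ to a nonzero multiple of the suspension of $x^{m-1}$. Therefore $P^{m-1}u\ne0$.

Suppose that $S_G$ is the suspension spectrum of the unreduced suspension of $Y$. Then $(S_G)_{hG}$ is the cofiber of $\spp{Y_{hG}}\to\spp{BG}$. Since $u$ has odd degree, $u=\delta a$ for a class $a\in H^{2m-2}(Y_{hG})$, and $H^*(Y_{hG})$ is free over $\F_p[x^m]$ on $1$ and $a$. For $m>2$ this module vanishes in degree $4m-4$. Thus $a^2=0$, and $P^{m-1}u=\delta(a^p)=0$, a contradiction.
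\end{proof}

\section{The unstable class of the flag variety}\label{flag}

For a connected nonabelian Lie group, $\epsilon c$ factors through the orbit space of $\g\cup\{\infty\}$, which is a compactified Weyl chamber. In our setting, $\S^V/\Gamma$ takes the place of the chamber. Indeed, replacing every $G/G_K$ by a point in the definition of $G\star Y$ gives a natural $G$-map $q\colon G\star Y\to Y/\Gamma$, with trivial action on the target. By naturality, $\epsilon c$ is the localization of
\begin{equation}\label{chamber}
G\star\S^V\xrightarrow{q}\S^V/\Gamma\to\S^V_{(1)}/\Gamma\xrightarrow{\overline c_0}L_p\S^r,
\end{equation}
where $\overline c_0$ is induced by $c_0$ on homotopy orbits. Let $h\colon\S^V/\Gamma\to L_p\S^r$ be the composite of the last two maps.

\begin{lemma}\label{orbitspace}
The map $h$ is null-homotopic if and only if $\Gamma$ contains a reflection, or $p$ is odd and $\det V$ is nontrivial.
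\end{lemma}
\begin{proof}
By \eqref{dimensions} and Lemma~\ref{perfect}, the homology of $\S^V_{(K)}/WK$ is finite and lies in degrees at most $n(K)$. Hence $H_*(\S^V/\Gamma)$ is finite and vanishes above degree $r$. Summing cells over $\Gamma$ defines the vertical transfers in the diagram
\[
\xymatrix{
H_r(\S^V/\Gamma)\ar[r]\ar[d]&H_r(\S^V_{(1)}/\Gamma)\ar[d]^{\cong}\\
H_r(\S^V)^\Gamma\ar[r]&H_r(\S^V_{(1)})^\Gamma.
}
\]
The right map is an isomorphism by Lemma~\ref{perfect}. The horizontal maps are injective, since $n(K)<r$ for $K\ne1$. So the left map is injective.

If $\det V$ is nontrivial, its target is zero. This covers the stated cases for odd $p$, where a reflection has nontrivial determinant mod $p$. If $p=2$ and $s\in\Gamma$ is a reflection, then $s$ has order $2$, and the left map factors through $H_r(\S^V/\langle s\rangle)$. Let $U=\R^r$, with $s$ acting as a real reflection. Lemma~\ref{hopf} gives a map $\S^U\to\S^V$ which is a $p$-equivalence on both fixed sets, and hence on orbit spaces. Since $\S^U/\langle s\rangle$ is contractible, the left map is zero again. In either case $H_i(\S^V/\Gamma)=0$ for all $i\ge r$, and $h$ is null by obstruction theory.

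In the remaining cases, $\det V$ is trivial and $n(K)\le r-2$ for all $K\ne1$. All four maps in the diagram are then isomorphisms between copies of $\F_p$. By Lemma~\ref{collapse}, $c_0$ is nonzero on the fundamental class of $\S^V$. Naturality of the transfer with respect to $c_0$ now shows that $h$ is nonzero on $H_r$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}(2)]
For odd $p$, a root of unity in $\Z_p$ is determined by its reduction mod $p$. So the condition in the theorem is that of Lemma~\ref{orbitspace}. If it holds, then $h$ is null, and $\epsilon c$ is equivariantly null by \eqref{chamber}. It does hold if $d>r$, because then the Weyl group of $G_0$ contains a reflection.

Suppose that it fails. Then $G_0=T$, so each $BG_K$ has finite fundamental group and universal cover $BT$. By the Sullivan conjecture \cite{Mi}, the space of pointed maps into $L_p\S^r$ from $BT$, or from the classifying space of a finite group, is contractible. Hence the inclusion of constant maps $L_p\S^r\to\Map(BG_K,L_p\S^r)$ is an equivalence. By induction over the cells of $\S^V$, the map $q$ induces an equivalence
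\[
\Map_*(\S^V/\Gamma,L_p\S^r)\to\Map_*\bigl((G\star\S^V)_{hG},L_p\S^r\bigr).
\]
The target is the space of pointed $G$-maps $\S^\g\to L_p\S^r$. Since $h$ is essential, so is $\epsilon c$.
\end{proof}

\subsection*{Conclusion and questions}

The adjoint sphere, the collapse onto the flag variety and the null-homotopy all exist at the level of spaces for $p$-compact groups. Three questions are not settled here.
\begin{itemize}
\item Our construction involves choices. Is the pointed $G$-sphere $\S^\g$ determined by its suspension spectrum?
\item For which $G$ is $\S^\g$ an unreduced suspension? Lie groups and Prop.~\ref{sharp} show that both cases occur.
\item When the Weyl group is generated by $r$ reflections, is $\S^\g$ an unstable retract of $L_pA_G$, as suggested by the discussion at the end of \cite{BC}?
\end{itemize}

\end{document}
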